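\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\Nthick}{N_{\mathrm{thick}}}
\newcommand{\Nthin}{N_{\mathrm{thin}}}

\title{A short proof of the sharp length bound for closed geodesics\\ with many self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Shen's theorem that, for $k>1750$, the least length of a closed geodesic with at least $k$ self-intersections on an oriented hyperbolic surface is $2\cosh^{-1}(2k+1)$. The proof studies the injectivity radius along the geodesic. Apart from basic facts on Fuchsian groups, it uses only one classical inequality for the displacements of two isometries.
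\end{abstract}

\section{Introduction}

A simple closed geodesic on a hyperbolic surface may be as short as we like, but self-intersections cost length. How much length do $k$ self-intersections cost, if the surface is allowed to vary?

For $k=1$ a positive lower bound is due to Hempel \cite{Hem}, and the optimal one, $2\cosh^{-1}3$, to Yamada \cite{Yam}. Basmajian \cite{Bas93} showed that the cost tends to infinity with $k$. The corresponding problem on a given surface was studied by Baribaud \cite{Bar} for pairs of pants, by Erlandsson and Parlier \cite{EP} in general, and by Vo \cite{Vo} in the presence of cusps.

Throughout, hyperbolic surfaces are oriented and complete. We write $\abs{\Gamma\cap\Gamma}$ for the number of transverse self-intersections of a closed geodesic $\Gamma$, where a point lying on $n$ branches is counted $\binom n2$ times. Let $M_k$ be the infimum of the lengths of closed geodesics with $\abs{\Gamma\cap\Gamma}\geqslant k$ on hyperbolic surfaces of finite type. Basmajian \cite{Bas13} obtained
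$$\tfrac12\log\tfrac k2\leqslant M_k\leqslant 2\cosh^{-1}(2k+1).$$
The upper bound comes from the \emph{corkscrew geodesic} on the thrice-punctured sphere, which turns $k$ times around one cusp and once around another. It is expected to be optimal.

\begin{conj}\label{conj}
For every $k\geqslant1$ we have $M_k=2\cosh^{-1}(2k+1)$, and the corkscrew geodesic attains this value.
\end{conj}

Shen and Wang \cite{SW} found the asymptotics $M_k\sim2\log k$. The conjecture was proved for $k\geqslant10^{13350}$ by Basmajian, Parlier and Vo \cite{BPV}, and then by Shen for $k>1750$ \cite{Shen1} and for $k=2$ \cite{Shen2}. This paper gives a new proof of the main theorem of \cite{Shen1}.

\begin{thm}\label{thm:main}
Let $k>1750$. On any hyperbolic surface, a closed geodesic $\Gamma$ with $\abs{\Gamma\cap\Gamma}\geqslant k$ has length at least $2\cosh^{-1}(2k+1)$. The corkscrew geodesic has this length and exactly $k$ self-intersections. In particular, Conjecture \ref{conj} holds for $k>1750$.
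\end{thm}

In Section \ref{sec:inj} we compute the injectivity radius along $\Gamma$ wherever it is small. A single formula covers cusps and collars, whether or not $\Gamma$ crosses the core geodesic. The self-intersections in the thick part are counted by comparing areas (Section \ref{sec:thick}), those in the thin part are counted in Section \ref{sec:thin}, and the counts are added in Section \ref{sec:total}.

The plan of counting separately in a thick and a thin part is that of \cite{SW,BPV,Shen1}. Quadratic bounds in the thick part are standard \cite{Bas13,EP,SW}, and Proposition \ref{prop:thick} is a packing version of them. Lemma \ref{lem:pair} adapts an argument with monotone arcs that is used for collars in \cite[Section 4]{BPV} and \cite[Section 4]{Shen1}. The main difference is in the nearly extremal case. The earlier proofs take a minimizing geodesic, show that it lies in a pair of pants, and then quote results on pairs of pants. Here those steps are replaced by Lemma \ref{lem:return}, which gives the sharp constant directly from a displacement inequality in Beardon's book \cite{Bea}. We need no minimizer, no surgery on curves, and no result from the papers above. We make no claim for $k\leqslant1750$.

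The surface need not have finite type. Geodesic boundary may also be allowed, by attaching funnels.

\section{The injectivity radius along a closed geodesic}\label{sec:inj}

Let $\Sigma=\bbh^2/G$, where $G\subset\mathrm{PSL}_2(\bbr)$ is discrete and torsion-free. Let $\Gamma$ be a closed geodesic of length $L$, parametrized at unit speed by an $L$-periodic map $f:\bbr\to\Sigma$. A \emph{crossing} is a pair $(s,t)\in\bbr^2$ with $f(s)=f(t)$ and $f'(s)\neq\pm f'(t)$. Each self-intersection corresponds to two crossings $(s,t)$ and $(t,s)$ modulo $(L\bbz)^2$. We assume that $\Gamma$ has a crossing.

\subsection{Displacement functions}

We recall some standard facts about such groups $G$. The elements commuting with a given $p\neq1$ form an infinite cyclic group, and $p$ is called \emph{primitive} if it generates that group. For $g\neq1$, the following are equivalent: $g$ commutes with $p$; $g$ and $p$ have a common fixed point on $\partial\bbh^2$; $g$ preserves the fixed point set of $p$; the group $\langle g,p\rangle$ is elementary. Our one other tool is the following relative of the collar lemma.

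\begin{thm}[{\cite[Theorem 8.3.1]{Bea}}]\label{thm:beardon}
If $g,h\in G$ do not commute, then for every $z\in\bbh^2$
$$\sinh\frac{\dist(z,gz)}2\,\sinh\frac{\dist(z,hz)}2\geqslant1.$$
\end{thm}

Conjugate $G$ so that $\tf(s)=ie^s$ is a lift of $f$ to the upper half-plane. Then $G$ contains the dilation $z\mapsto e^Lz$. Put
$$u_g(s)=\sinh\frac{\dist(\tf(s),g\tf(s))}2,\qquad u(s)=\min_{g\neq1}u_g(s).$$
Thus $u(s)=\sinh r(s)$, where $r(s)$ is the injectivity radius of $\Sigma$ at $f(s)$. In particular $u$ is continuous, and $u(s)=u(t)$ whenever $f(s)=f(t)$.

If $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $ad-bc=1$, then $2\cosh\dist(i,gi)=a^2+b^2+c^2+d^2$. Conjugating by a dilation, we obtain
\begin{equation}\label{eqn:disp}
4u_g(s)^2=(a-d)^2+(be^{-s}+ce^s)^2.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $p\in G$, $p\neq1$.
\begin{enumerate}
\item For $n\geqslant1$ we have $u_{p^{\pm n}}=\tau_nu_p$, with a constant $\tau_n\geqslant n$.
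\item If $g\in G$ sends $\tf(s)$ to $\tf(t)$, and $u_p(s),u_p(t)<1$, then $g$ commutes with $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent $p$ by a matrix of trace $\tau\geqslant2$. By Cayley--Hamilton, $p^n=\tau_np-\tau_{n-1}I$, where $\tau_0=0$, $\tau_1=1$ and $\tau_{n+1}=\tau\tau_n-\tau_{n-1}$. By induction $\tau_{n+1}-\tau_n\geqslant1$. Now use \eqref{eqn:disp} and $u_{g^{-1}}=u_g$.

(2) We have $u_{gpg^{-1}}(t)=u_p(s)<1$ and $u_p(t)<1$. By Theorem \ref{thm:beardon}, $gpg^{-1}$ commutes with $p$, so $g$ preserves the fixed point set of $p$.
\end{proof}

\subsection{A thick-thin decomposition of the geodesic}

\begin{lemma}\label{lem:shape}
Let $E\subset\bbr$ be a component of $\{u<1\}$. After a translation of the parameter, $E=(-x,x)$ with $2x\leqslant L$, and there are a primitive $p\in G$ and numbers $0<\beta\leqslant\alpha<1$ such that $u=u_p$ on $[-x,x]$ and
\begin{equation}\label{eqn:shape}
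u_p(s)^2=\alpha^2+\beta^2\sinh^2s\qquad\text{for all }s\in\bbr.
\end{equation}
Moreover $u_p(x)=1$ and $\alpha\cosh x\geqslant1$.
\end{lemma}

\begin{proof}
Choose $p=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\neq1$ with $u_p<1$ at some point of $E$. By Lemma \ref{lem:basic}(1) we may take $p$ primitive. Then $u=u_p$ wherever $u_p\leqslant1$. Indeed, nontrivial powers $g$ of $p$ have $u_g\geqslant u_p$, and elements $g\notin\langle p\rangle$ have $u_g\geqslant1/u_p$ by Theorem \ref{thm:beardon}.

Suppose that $bc=0$. Then $p$ shares a fixed point with $z\mapsto e^Lz$, so $p$ is a dilation and $u_p$ is a constant less than $1$. By Lemma \ref{lem:basic}(2), every $g\in G$ sending some $\tf(s)$ to some $\tf(t)$ is a dilation as well. This is impossible, since $\Gamma$ has a crossing.

Hence $bc\neq0$, and a translation of the parameter makes $\abs b=\abs c$. Now \eqref{eqn:disp} becomes \eqref{eqn:shape}, with $\beta=\abs b$ and
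$$4\alpha^2=(a-d)^2+(b+c)^2=(a+d)^2-4+(b-c)^2\geqslant\max\{(b+c)^2,(b-c)^2\}=4\beta^2.$$
So $\{u_p<1\}$ is an interval $(-x,x)$. It meets $E$, and $u=u_p$ on its closure, so it equals $E$. Periodicity of $u$ gives $2x\leqslant L$. Finally $1=u_p(x)\leqslant\alpha\cosh x$ by \eqref{eqn:shape}.
\end{proof}

We fix the constants
$$\varepsilon=0.72,\qquad\rho=\sinh^{-1}\varepsilon=0.6689\ldots$$
A self-intersection is \emph{thick} if $u\geqslant\varepsilon$ there, and \emph{thin} otherwise. Accordingly we write
$$\abs{\Gamma\cap\Gamma}=\Nthick+\Nthin.$$
An \emph{excursion} is a component of $\{u<1\}$ on which $u$ takes a value less than $\varepsilon$. By Lemma \ref{lem:shape}, its half-length $x$ satisfies $\cosh x>1/\varepsilon>\cosh0.85$. Let $E_1,\dots,E_m$ represent the excursions modulo $L$, and number them so that their half-lengths satisfy
\begin{equation}\label{eqn:lengths}
x_1\geqslant\dots\geqslant x_m>0.85,\qquad x_1+\dots+x_m\leqslant L/2.
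\end{equation}
Every thin self-intersection is represented by a crossing in some $E_j\times E_l$ with $j\leqslant l$.

\section{Self-intersections in the thick part}\label{sec:thick}

\begin{lemma}\label{lem:sep}
Distinct crossings $(s,t)$ and $(s',t')$ satisfy $\abs{s-s'}+\abs{t-t'}\geqslant2r(s)$.
\end{lemma}

\begin{proof}
Follow $f$ from $s$ to $s'$, and then from $t'$ to $t$. This is a loop at $f(s)$ of length $\abs{s-s'}+\abs{t-t'}$. If it were contractible, the two branches through $f(s)$ would lift to distinct lines of $\bbh^2$ meeting both at the parameters $(s,t)$ and at $(s',t')$. But distinct lines meet at most once. So the loop is essential, and its length is at least $2r(s)$.
\end{proof}

\begin{prop}\label{prop:thick}
$\Nthick\leqslant L^2/(4\rho^2)<0.56L^2$.
\end{prop}

\begin{proof}
Around each crossing $(s,t)$ with $r(s)\geqslant\rho$ draw the square $\{(s',t'):\abs{s-s'}+\abs{t-t'}<\rho\}$, of area $2\rho^2$. These squares are pairwise disjoint by Lemma \ref{lem:sep}. They project to $2\Nthick$ disjoint embedded squares in the torus $(\bbr/L\bbz)^2$, whose area is $L^2$.
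\end{proof}

\section{Self-intersections in the thin part}\label{sec:thin}

\subsection{One excursion}

In this subsection $E=(-x,x)$ is an excursion, and $p$ is the element given by Lemma \ref{lem:shape}.

\begin{lemma}\label{lem:self}
Every crossing in $E\times E$ has the form $(s,-s)$. For $0<\sigma\leqslant x$, at most $\sinh\sigma/u_p(\sigma)$ of them have $0<s\leqslant\sigma$. In particular $f|_E$ has at most $\sinh x$ self-intersections.
\end{lemma}

\begin{proof}
A crossing $(s,t)\in E\times E$ has $s\neq t$ and $u_p(s)=u_p(t)$, so $t=-s$ by \eqref{eqn:shape}. Suppose $s>0$, and let $g\in G$ send $\tf(-s)$ to $\tf(s)$. By Lemma \ref{lem:basic}(2), $g=p^{\pm n}$ for some $n\geqslant1$. Since $u_g(s)=u_g(-s)=\sinh s$, Lemma \ref{lem:basic}(1) gives
$$n\leqslant\tau_n=\frac{\sinh s}{u_p(s)}.$$
By \eqref{eqn:shape} the right side is strictly increasing in $s>0$. Hence $n$ determines $s$, and $s\leqslant\sigma$ implies $n\leqslant\sinh\sigma/u_p(\sigma)$. For the last statement take $\sigma=x$.
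\end{proof}

The next lemma says that the rest of $\Gamma$ has to be long if it contains a loop.

\begin{lemma}\label{lem:return}
If $0<\sigma\leqslant s<t\leqslant L-\sigma$ and $f(s)=f(t)$, then
$$u_p(\sigma)\sinh\Big(\frac L2-\sigma\Big)\geqslant1.$$
\end{lemma}

\begin{proof}
Reversing the parameter preserves \eqref{eqn:shape} and replaces $(s,t)$ by $(L-t,L-s)$, so we may assume that $s+t\leqslant L$. Let $h\in G$ send $\tf(s)$ to $\tf(t)$. If $h$ commuted with $p$, we would have $u_p(s)=u_p(t)$, contrary to \eqref{eqn:shape}. Also
$$\dist(\tf(\sigma),h\tf(\sigma))\leqslant\dist(\tf(\sigma),\tf(t))+\dist(h\tf(s),h\tf(\sigma))=(t-\sigma)+(s-\sigma)\leqslant L-2\sigma.$$
Apply Theorem \ref{thm:beardon} to $p$ and $h$ at the point $\tf(\sigma)$.
\end{proof}

\subsection{Two excursions}

\begin{lemma}\label{lem:pair}
For $j<l$, there are at most $4+2.16\,(x_j+x_l)\cosh x_l$ crossings in $E_j\times E_l$.
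\end{lemma}

\begin{proof}
Let $r_l<\rho$ be the minimum of $r$ on $E_l$. Lemma \ref{lem:shape} and the convexity of $\sinh$ on $[0,\rho]$ give
$$\frac1{\cosh x_l}\leqslant\sinh r_l\leqslant\frac\varepsilon\rho\,r_l<1.08\,r_l.$$
Cut $E_j$ and $E_l$ at their midpoints. On each half $u$ is strictly monotone. Consider the $N$ crossings $(s,t)$ in the product of a half of $E_j$ and a half of $E_l$. They satisfy $u(s)=u(t)$, so listing them by increasing $s$ also lists the values $t$ monotonically. Summing Lemma \ref{lem:sep} over consecutive crossings gives $2r_l(N-1)\leqslant x_j+x_l$. The four products together therefore contain at most $4+2(x_j+x_l)/r_l$ crossings.
\end{proof}

\section{The total number of self-intersections}\label{sec:total}

We now prove Theorem \ref{thm:main}. Let $k>1750$ and $\Lambda=2\cosh^{-1}(2k+1)$. Then
$$k=\sinh^2\frac\Lambda4>\frac14e^{\Lambda/2}-\frac12,\qquad e^{\Lambda/2}>4k+1>7000.$$
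Since $e^{8.85}=6974.3\ldots$, we have $\Lambda>17.7$.

Suppose, for a contradiction, that $\abs{\Gamma\cap\Gamma}\geqslant k$ and $L<\Lambda$. The expression $(0.56\Lambda^2+\frac12)e^{-\Lambda/2}$ decreases for $\Lambda\geqslant17.7$, and it is less than $0.026$ at $17.7$. So Proposition \ref{prop:thick} gives
\begin{equation}\label{eqn:many}
\Nthin\geqslant k-0.56\Lambda^2>0.224\,e^{\Lambda/2}.
\end{equation}
In particular there is at least one excursion.

\subsection{Case $m\geqslant2$}

Put $S=\cosh x_2+\dots+\cosh x_m$, and write $S=\cosh y$ with $y>0$. Note that $y\geqslant x_2>0.85$.

\begin{lemma}\label{lem:y}
We have $y\leqslant\Lambda/2-x_1$ and $y\leqslant\Lambda/4$.
\end{lemma}

\begin{proof}
The difference $\cosh(v+w)-\cosh v-\cosh w$ increases in each of $v,w>0$, and it is positive at $v=w=0.85$. By \eqref{eqn:lengths}, it follows that $y\leqslant x_2+\dots+x_m\leqslant\Lambda/2-x_1$.

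Let $q=\Lambda/4>4.4$, so that $\cosh q>9q$ and $\cosh q>3\cosh(2q/3)$. Then
$$\cosh v\leqslant\frac vq\cosh q\quad\text{on }[0.85,\,q],\qquad\cosh v\leqslant\frac v{2q}\cosh q\quad\text{on }[0.85,\,2q/3],$$
because $\cosh$ is convex and both inequalities hold at the endpoints. By \eqref{eqn:lengths}, $x_2\leqslant q$, and $x_j\leqslant2q/3$ for $j\geqslant3$. As $x_2\leqslant x_1$, we conclude that
\[
S\leqslant\frac{2x_2+x_3+\dots+x_m}{2q}\cosh q\leqslant\cosh q.\qedhere
\]
\end{proof}

Lemmas \ref{lem:self} and \ref{lem:pair} give
$$\Nthin\leqslant\sinh x_1+S+2m(m-1)+2.16\sum_{j<l}(x_j+x_l)\cosh x_l.$$
Expand the last sum as $\sum_nc_nx_n$, with $c_n=(n-1)\cosh x_n+\sum_{l>n}\cosh x_l$. Since the $x_n$ are nonincreasing, $c_n\leqslant S$, so the sum is at most $\Lambda S/2$. Next, $2m\leqslant\Lambda/0.85$ and $m-1\leqslant\varepsilon S$, so $2m(m-1)\leqslant0.85\Lambda S$. Finally $S\leqslant0.06\Lambda S$. As $1.08+0.85+0.06<2$, we get
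$$\Nthin\leqslant\tfrac12e^{x_1}+2\Lambda S.$$
By Lemma \ref{lem:y}, $y$ lies in $[0.85,\Lambda/4]$ and
$$e^{-\Lambda/2}\Nthin\leqslant F(y),\qquad\text{where}\quad F(v)=\tfrac12e^{-v}+2\Lambda e^{-\Lambda/2}\cosh v.$$
The function $F$ is convex, and at the ends of the interval
$$F(0.85)<0.2138+2.77\Lambda e^{-\Lambda/2}<0.221,\qquad F(\Lambda/4)=\big(\Lambda+\tfrac12\big)e^{-\Lambda/4}+\Lambda e^{-3\Lambda/4}<0.219.$$
(Both expressions decrease for $\Lambda\geqslant17.7$, so it suffices to evaluate them at $17.7$, where $e^{\Lambda/4}=83.51\ldots$) Hence $\Nthin<0.221\,e^{\Lambda/2}$, which contradicts \eqref{eqn:many}.

\subsection{Case $m=1$}

Write $E_1=(-x,x)$, and let $p$ be as in Lemma \ref{lem:shape}. By Lemma \ref{lem:self}, every thin self-intersection comes from a crossing $(s,-s)$ with $0<s<x$.

\begin{enumerate}
\item \emph{Some self-intersection is thick.} Let $\sigma\in(0,x)$ satisfy $u_p(\sigma)=\varepsilon$. Since $u<\varepsilon$ on $(-\sigma,\sigma)$, the thick self-intersection is represented by a crossing with $\sigma\leqslant s<t\leqslant L-\sigma$. Lemma \ref{lem:return} gives $\sinh(L/2-\sigma)\geqslant1/\varepsilon$, that is,
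$$e^{L/2-\sigma}\geqslant\frac{1+\sqrt{1+\varepsilon^2}}\varepsilon.$$
The thin self-intersections come from crossings $(s,-s)$ with $0<s<\sigma$. By Lemma \ref{lem:self},
$$\Nthin\leqslant\frac{\sinh\sigma}\varepsilon<\frac{e^\sigma}{2\varepsilon}\leqslant\frac{e^{L/2}}{2\big(1+\sqrt{1+\varepsilon^2}\big)}=\frac{e^{L/2}}{4.4644\ldots}<0.224\,e^{\Lambda/2}.$$
This contradicts \eqref{eqn:many}.

\item \emph{All self-intersections are thin.} Let $\sigma$ be the largest $s\in(0,x)$ for which $(s,-s)$ is a crossing. Then $\sigma<L-\sigma$ and $f(\sigma)=f(L-\sigma)$. Lemmas \ref{lem:self} and \ref{lem:return} give
$$k\leqslant\frac{\sinh\sigma}{u_p(\sigma)}\leqslant\sinh\sigma\,\sinh\Big(\frac L2-\sigma\Big)=\frac12\Big(\cosh\frac L2-\cosh\Big(\frac L2-2\sigma\Big)\Big)\leqslant\sinh^2\frac L4.$$
This contradicts $L<\Lambda$, because $k=\sinh^2(\Lambda/4)$.
\end{enumerate}

We have shown that $\abs{\Gamma\cap\Gamma}\geqslant k$ implies $L\geqslant\Lambda$.

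\subsection{The corkscrew geodesic}

It remains to check that the bound is attained. The thrice-punctured sphere is the quotient of $\bbh^2$ by the free group on $P=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. The corkscrew geodesic corresponds to the primitive element
$$P^kQ=\begin{pmatrix}4k+1&2k\\2&1\end{pmatrix}.$$
Its trace is $4k+2$, so its length is $\Lambda$. Its axis is the semicircle
$$s\mapsto k+R\tanh s+\frac{iR}{\cosh s},\qquad R=\sqrt{k^2+k},$$
parametrized here by arclength. For $1\leqslant n\leqslant k$ define $s_n$ by $R\tanh s_n=n$. The translation $P^n$ sends the point with parameter $-s_n$ to the point with parameter $s_n$, and it does not preserve the axis. So $(s_n,-s_n)$ is a crossing. Since $\sinh^2s_k=k$, we have $0<s_1<\dots<s_k=\Lambda/4$, and these crossings give $k$ different self-intersections. There are no others, by the lower bound applied to $k+1$. This completes the proof of Theorem \ref{thm:main}.\qed

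\end{document}
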